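\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\hg}{{\widehat{\mathfrak g}}}
\newcommand{\wg}{{\widetilde{\mathfrak g}}}
\newcommand{\hrho}{{\widehat\rho}}
\newcommand{\bT}{{\mathbb T}}

\begin{document}

\title{Semisimple series for $q$-Weyl modules by wall-crossing}
\author{Claude}
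\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_\zeta$ be a quantum enveloping algebra of type $A$ or $D$, where $\zeta^2$ has order $e$, and $e\geq3$ in type $D_{2n+1}$. Parshall and Scott proved that every Weyl module for $U_\zeta$ has a semisimple series whose multiplicities are coefficients of inverse Kazhdan--Lusztig polynomials. For regular weights, they showed that this is the radical series and that the associated radical-graded algebras are Koszul. This paper gives a short proof of their theorem. The regular case is deduced from Lusztig's character formula by an induction with wall-crossing functors, without using any Koszul grading, weight filtration or deformation. One translation functor for the affine Lie algebra then treats all singular weights and all small $e$. The series for $q$-Specht modules is recovered as an application.
\end{abstract}

\maketitle

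\section{Introduction}

For a quantum enveloping algebra $U_\zeta$ at a root of unity, Lusztig's character formula determines the composition factors of the Weyl modules. It does so through the values at $1$ of certain polynomials. One expects the individual coefficients of these polynomials to describe the sections of a \emph{semisimple series}, that is, a filtration whose sections are semisimple.

Parshall and Scott \cite[Thm.~7.5]{PS} constructed such a series for every Weyl module in types $A$ and $D$. The order $e$ of $\zeta^2$ is arbitrary, except that $e\geq3$ in type $D_{2n+1}$. For regular weights they obtain the radical series, together with the Koszul property for the radical-graded algebras $\gr B_\Gamma$ of the truncated blocks. Their proof starts from \cite{PS6}, which treats large odd $e$ by a delicate comparison with the Koszul structure on the small quantum group \cite{AJS}. It reaches the other values of $e$ through Fiebig's equivalences \cite{F}, translation functors, and a comparison of partial orders. There are also geometric approaches. Shan \cite{Shan} computed the Jantzen filtration in type $A$ by means of $D$-modules. Shan, Varagnolo and Vasserot \cite{SVV} used moment graphs and affine Schubert varieties to prove the stronger result that the truncated blocks are themselves Koszul, singular ones included.

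This paper gives a new proof of the whole of the Parshall--Scott theorem, restated as Theorem \ref{main} below. Besides standard facts on translation functors and highest weight categories, we quote only the character formula and the Kazhdan--Lusztig correspondence. Both are also inputs to \cite{PS}, and the first is what the theorem says once the filtration is forgotten.

The argument occupies \S4. We prove, by induction on $x$, that
$$\Ext^n(\rad^i\Delta(x),\nabla(y))\neq0\implies n\equiv l(x)+l(y)+i \pmod 2$$
in a regular block. If $\Theta$ is a wall-crossing functor, the radical series of $\Delta(x)$ induces an explicit filtration $F^\bullet$ of $\Theta\Delta(x)$. An extension class of the wrong parity on $F^{i+1}$ would lift to $F^i$ and survive on $F^{i+2}$. But $\Theta\rad^i\Delta(x)$ lies between these two modules, and self-adjointness of $\Theta$ shows that no such class exists. The multiplicities then come from a telescoping sum. In \S5, subtracting the affine Weyl vector from a weight makes it regular and enlarges $e$ at the same time, which reduces everything else to the regular case.

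Several ingredients are due to others. The idea of filtering the wall-crossing of a filtered module goes back to Gabber and Joseph \cite{GJ} and especially to Irving \cite{I1}, \cite{I2}, who applied it to Loewy series of Verma and generalized Verma modules; see also \cite{AK}. Parity conditions on radical powers, and the fact that they make $\gr B_\Gamma$ Koszul, are due to Cline, Parshall and Scott \cite{CPS97}. The passage through the affine Lie algebra follows the plan of \cite{PS}. What appears to be new is the direct verification of the parity condition in \S4. For completeness, Appendix I proves the classical parity result for irreducible modules, and Appendix II gives a short proof of what we need from \cite{CPS97}.

\section{Notation: weights and polynomials}

The ground field is $\mathbb C$. All congruences are modulo $2$.

\medskip
\noindent\underline{Quantum notation:}
\begin{enumerate}
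\item $\Phi$: a root system of type $A$ or $D$, with simple roots $\Pi$, highest root $\theta$, Coxeter number $h$, Weyl vector $\rho$, weight lattice $X$, dominant weights $X^+$, and Weyl group $W_0$.

\item $\zeta$: a primitive $\ell$th root of unity; $e$: the order of $\zeta^2$. \emph{In type $D_{2n+1}$ we always assume $e\geq3$.}

\item $\sQ_\zeta$: the category of finite dimensional type 1 modules for Lusztig's quantum enveloping algebra $U_\zeta$. It is a highest weight category with irreducible, standard and costandard modules $L_\zeta(\mu)$, $\Delta_\zeta(\mu)$, $\nabla_\zeta(\mu)$, $\mu\in X^+$. It has a duality fixing the irreducible modules.

\item $W=W_0\ltimes e\mathbb Z\Phi$, acting by the dot action. Its Coxeter generators $s$ are the reflections in the walls of
$$C^-=\{\lambda\mid -e<\langle\lambda+\rho,\alpha^\vee\rangle<0\text{ for all }\alpha>0\}.$$
The length is $l$ and the Bruhat order is $\leq$. As a Coxeter group, $W$ does not depend on $e$.

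\item $W^+$: the set of $x\in W$ for which $x\cdot C^-$ is dominant, i.e., $x$ is longest in $W_0x$. Its least element is the longest element $w_0$ of $W_0$. If $x\in W^+$ and $xs>x$, then $xs\in W^+$. Every element of $W^+\setminus\{w_0\}$ is such an $xs$.

\item $w_\mu\in W^+$, for $\mu\in X^+$: the shortest $w\in W$ with $w^{-1}\cdot\mu\in\overline{C^-}$. The weight $\mu$ is regular if $w_\mu^{-1}\cdot\mu\in C^-$.
\end{enumerate}

\medskip
\noindent\underline{Kazhdan--Lusztig notation} (all indices lie in $W^+$):
\begin{enumerate}
\item $P_{y,x}$: the Kazhdan--Lusztig polynomials of $W$ \cite{KL79}.

\item $Q_{y,x}$: the inverse polynomials, defined by
$$\sum_{y\in W^+}(-1)^{l(x)-l(y)}P_{z,y}Q_{y,x}=\delta_{z,x}.$$

\item $p_{y,x}(t)=t^{l(x)-l(y)}P_{y,x}(t^{-2})$ and $q_{y,x}(t)=t^{l(x)-l(y)}Q_{y,x}(t^{-2})$, so that
\begin{equation}\label{inverse}
\sum_{y\in W^+}p_{z,y}(t)\,q_{y,x}(-t)=\delta_{z,x}.
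\end{equation}
\end{enumerate}

\begin{rem}
The inversion is over the weight poset $W^+$, not over $W$. The statement in \cite{PS} has to be read in this way. In type $A_1$, for instance, the inverse polynomials for the full group equal $1$ whenever $y\leq x$, whereas Weyl modules have length at most $2$.
\end{rem}

\section{Wall-crossing functors}

In \S\S3--4, assume $e\geq h$ and fix $\lambda\in C^-\cap X$. Let $\sC$ be the summand of $\sQ_\zeta$ belonging to $W\cdot\lambda$. For $x\in W^+$, write $L(x)$, $\Delta(x)$, $\nabla(x)$ for its modules of highest weight $x\cdot\lambda$. Lusztig's character formula
\begin{equation}\label{LCF}
[L(x)]=\sum_{y\in W^+}p_{y,x}(-1)\,[\Delta(y)]
\end{equation}
holds in the Grothendieck group, by \cite{KL} and \cite{KT1}; see \cite{T}. In particular, the Bruhat order serves as a highest weight order on $\sC$.

In types $A$ and $D$, the wall of each generator $s$ contains a weight lying on no other wall \cite[II.6.3]{J}. Let $T$ and $T^*$ be the exact biadjoint translation functors onto and out of that wall, and put $\Theta=\Theta_s=T^*T$. This functor commutes with duality. Let $\eta:\mathrm{id}\to\Theta$ and $\epsilon:\Theta\to\mathrm{id}$ be the adjunction maps. There is a natural isomorphism
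\begin{equation}\label{adj}
\Ext^n(\Theta M,N)\cong\Ext^n(M,\Theta N),
\end{equation}
under which pullback by $\epsilon_M$ corresponds to pushforward by $\eta_N$, and pullback by $\eta_M$ to pushforward by $\epsilon_N$. (Both sides are identified with $\Ext^n(TM,TN)$, by $g\mapsto\epsilon_N\circ T^*g$ and $g\mapsto T^*g\circ\eta_M$, respectively.)

We use the following standard facts for $x\in W^+$. See \cite[II.7.11--7.20]{J}, and \cite{APW}, \cite{A2}, \cite[\S2.1]{Ko} for the quantum case with arbitrary $\ell$.
\begin{enumerate}
\item[(T1)] If $xs\notin W^+$, then $\Theta\Delta(x)=\Theta\nabla(x)=0$.
\item[(T2)] If $xs>x$, then $\Theta\Delta(x)$ has head $L(x)$, and there are exact sequences
\begin{gather}
0\to\Delta(xs)\to\Theta\Delta(x)\xrightarrow{\ \epsilon\ }\Delta(x)\to0,\label{seqD}\\
0\to\nabla(x)\xrightarrow{\ \eta\ }\Theta\nabla(x)\to\nabla(xs)\to0,\label{seqUp}\\
0\to\nabla(x)\to\Theta\nabla(xs)\xrightarrow{\ \epsilon\ }\nabla(xs)\to0.\label{seqDown}
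\end{gather}
\item[(T3)] If $xs<x$, then $\Theta L(x)=0$. If $xs>x$, then $\eta$ and $\epsilon$ identify $L(x)$ with the socle and the head of $\Theta L(x)$, and $\epsilon\eta=0$ on $L(x)$. In this case, put $U_s(x)=\ker\epsilon/\im\eta$.
\end{enumerate}

\begin{defn}
For $M\in\sC$ and $y\in W^+$, put
$$\pi_y(M)=\sum_n\dim\Ext^n(M,\nabla(y))\,t^n.$$
Say that $M$ has \emph{parity $a$} if $\Ext^n(M,\nabla(y))\neq0$ implies $n\equiv a+l(y)$. Say that $M$ is \emph{$a$-pure} if $l(y)\equiv a$ for all its composition factors $L(y)$.
\end{defn}

Since $\pi_y(\Delta(x))=\delta_{y,x}$, the module $\Delta(x)$ has parity $l(x)$. Modules of parity $a$ are closed under extensions. They have $a$-pure heads, because $L(y)\subseteq\nabla(y)$.

The next result is a well-known consequence of \eqref{LCF}; see \cite{V}, \cite{A1}, \cite{CPS93}. A proof is given in Appendix I.

\begin{prop}\label{classical}
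(a) $\pi_y(L(x))=p_{y,x}$ for all $x,y\in W^+$.

(b) If $xs>x$, then $U_s(x)$ is $(l(x)+1)$-pure.

(c) An $a$-pure module is semisimple and has parity $a$.
\end{prop}

\section{Radical series}

We begin with two elementary lemmas. All filtrations are finite and end at $0$.

\begin{lem}\label{recognize}
Let $N=N^0\supseteq N^1\supseteq\cdots$ be a filtration such that both $N^i/N^{i+1}$ and the head of $N^i$ are $(a+i)$-pure for all $i$. Then $N^i=\rad^iN$.
\end{lem}

\begin{proof}
As $N^i/N^{i+1}$ is semisimple, $\rad N^i\subseteq N^{i+1}$. The module $N^{i+1}/\rad N^i$ is a submodule of the head of $N^i$, hence a quotient of the head of $N^{i+1}$. It is thus both $(a+i)$-pure and $(a+i+1)$-pure, so it is zero.
\end{proof}

\begin{lem}\label{kernel}
Let $f:E\to M$ be a surjection with kernel $N$, let $Y$ be a module, and let $i,n\geq0$. If
$$\Ext^n(\rad^{i+1}E,Y)=0=\Ext^{n+1}(\rad^iM,Y),$$
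then $\Ext^n(N\cap\rad^{i+1}E,Y)=0$.
\end{lem}

\begin{proof}
Write $E^j=\rad^jE$ and $M^j=\rad^jM=f(E^j)$. By the exact sequence $0\to N\cap E^{i+1}\to E^{i+1}\to M^{i+1}\to0$, it suffices to show that
$$f^*:\Ext^{n+1}(M^{i+1},Y)\to\Ext^{n+1}(E^{i+1},Y)$$
is injective. Its composite with the connecting map to $\Ext^{n+2}(E^i/E^{i+1},Y)$ equals
$$\Ext^{n+1}(M^{i+1},Y)\to\Ext^{n+2}(M^i/M^{i+1},Y)\to\Ext^{n+2}(E^i/E^{i+1},Y).$$
The first arrow is injective by hypothesis. The second is injective because the surjection $E^i/E^{i+1}\to M^i/M^{i+1}$ of semisimple modules splits.
\end{proof}

Fix $s$ and a module $M\in\sC$. Put $M^i=\rad^iM$, with $M^i=M$ for $i<0$, and $G^i=M^i/M^{i+1}$. Define submodules of $\Theta M$ by
$$K^i=\{v\in\Theta M^i\mid\epsilon(v)\in M^{i+1}\},\qquad F^i=K^{i-1}+\eta(M^{i-2}).$$
Clearly $\Theta M^{i+1}\subseteq K^i\subseteq\Theta M^i$. Also $\eta(M^i)\subseteq K^i$, since $\epsilon\eta=0$ on the semisimple module $G^i$. Hence
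\begin{equation}\label{chain}
F^i\ \supseteq\ K^{i-1}\ \supseteq\ \Theta M^i+\eta(M^{i-1})\ \supseteq\ F^{i+1}.
\end{equation}
Note that $F^0=\Theta M$ and $F^1=\epsilon^{-1}(M^1)$.

\begin{prop}\label{key}
Suppose that $M^i$ has parity $a+i$ for all $i\geq0$.

(a) $F^i/F^{i+1}$ is $(a+i)$-pure for all $i\geq0$.

(b) $F^{i+1}$ has parity $a+i+1$ for all $i\geq1$.
\end{prop}

\begin{proof}
(a) Each $G^j$ is $(a+j)$-pure, being zero or the head of $M^j$. Consider the three sections of \eqref{chain}. The first is a quotient of $G^{i-2}$. The second is $\ker\epsilon/\im\eta$ computed in $\Theta G^{i-1}$, and so is a direct sum of modules $U_s(z)$ with $L(z)\subseteq G^{i-1}$. The third is a quotient of $\Theta M^i/K^i$, which embeds in $G^i$. By Proposition \ref{classical}(b), all three are $(a+i)$-pure.

(b) Fix $y\in W^+$ and $n\equiv a+i+l(y)$, and write $H(-)=\Ext^n(-,\nabla(y))$. We must show that $H(F^{i+1})=0$. By (a) and Proposition \ref{classical}(c),
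$$\Ext^{n+1}(F^i/F^{i+1},\nabla(y))=0=H(F^{i+1}/F^{i+2}).$$
So $H(F^i)\to H(F^{i+1})$ is surjective and $H(F^{i+1})\to H(F^{i+2})$ is injective. It therefore suffices to prove that every $\xi\in H(F^i)$ restricts to zero on $F^{i+2}$.

By \eqref{chain},
$$F^{i+2}\subseteq K^i\subseteq\Theta M^i\subseteq F^i\quad\text{and}\quad\eta(M^{i-1})\subseteq F^i.$$
By the hypothesis on $M$, we have $H(M^{i-1})=H(M^{i+1})=0$, and also $\Ext^n(M^i,\nabla(ys))=0$ if $ys\in W^+$. Let
$$\xi'\in H(\Theta M^i)\cong\Ext^n(M^i,\Theta\nabla(y))$$
be the restriction of $\xi$.

\medskip\noindent\underline{Case 1:} $ys\notin W^+$. Then $\xi'=0$ by (T1).

\medskip\noindent\underline{Case 2:} $ys\in W^+$ and $ys<y$. By \eqref{seqDown} and \eqref{adj}, the map $\eta^*:H(\Theta M^i)\to H(M^i)$ is injective. But $\eta:M^i\to F^i$ factors through $M^{i-1}$, so $\eta^*\xi'=0$. Hence $\xi'=0$.

\medskip\noindent\underline{Case 3:} $ys>y$. By \eqref{seqUp} and \eqref{adj}, the map $\epsilon^*:H(M^i)\to H(\Theta M^i)$ is surjective, so $\xi'$ is a pullback along $\epsilon$. But $\epsilon:K^i\to M^i$ factors through $M^{i+1}$. Hence $\xi'$ restricts to zero on $K^i$, and so on $F^{i+2}$.
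\end{proof}

\begin{thm}\label{regular}
For $x\in W^+$ and $i\geq0$, the module $\rad^i\Delta(x)$ has parity $l(x)+i$. Moreover, for $y\in W^+$,
$$\sum_i[\rad^i\Delta(x)/\rad^{i+1}\Delta(x):L(y)]\,t^i=q_{y,x}(t).$$
\end{thm}

\begin{proof}
The first assertion is clear for the irreducible module $\Delta(w_0)$. Assume it for $M=\Delta(x)$, put $a=l(x)$, and let $xs>x$. We prove it for $N=\Delta(xs)$, which by \eqref{seqD} is the kernel of the surjection $\epsilon:\Theta M\to M$.

The module $F^1$ is an extension of $M^1$ by $N$, so it has parity $a+1$. With Proposition \ref{key}, this shows that $F^i$ has parity $a+i$ for all $i\geq1$. The head of $F^0$ is $L(x)$. Thus $F^i=\rad^i\Theta M$ by Lemma \ref{recognize}.

Put $N^i=N\cap F^{i+1}$, so that $N^0=N$. Lemma \ref{kernel}, with $Y=\nabla(y)$, shows that $N^i$ has parity $a+1+i$. Also, $N^i/N^{i+1}$ embeds in $F^{i+1}/F^{i+2}$, and so is $(a+1+i)$-pure. By Lemma \ref{recognize}, $N^i=\rad^iN$. This completes the induction.

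For the multiplicities, again take $M=\Delta(x)$. The restriction maps
$$\Ext^n(M^i,\nabla(z))\to\Ext^n(M^{i+1},\nabla(z))$$
vanish by parity, so $\pi_z(G^i)=\pi_z(M^i)+t\,\pi_z(M^{i+1})$. By Proposition \ref{classical}(a),
$$\sum_yp_{z,y}(t)\sum_i[G^i:L(y)](-t)^i=\sum_i(-t)^i\pi_z(G^i)=\pi_z(M)=\delta_{z,x}.$$
Since the matrix $(p_{z,y})$ is unitriangular, comparison with \eqref{inverse} gives the formula.
\end{proof}

\section{Affine Lie algebras and the main theorem}

Now let $e$ be arbitrary. Let $\hg$ be the untwisted affine Lie algebra of $\Phi$, and $\wg=[\hg,\hg]$. Let $\delta$ be the basic imaginary root and $\chi$ the basic weight of level one, so that $\hrho=\rho+h\chi$ is the affine Weyl vector. A weight $\Xi$ has a finite part $\overline\Xi$, a Verma module $M(\Xi)$ and an irreducible module $L(\Xi)$. If $\overline\Xi\in X^+$, there is also the generalized Verma module
$$V(\Xi)=M(\Xi)\Big/\sum_{\alpha\in\Pi}M(s_\alpha\cdot\Xi).$$
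We quote two results.

\begin{enumerate}
\item[(KL)] (\cite{KL}; see \cite[Thm.~7.1, Rem.~7.2]{T}.) Consider the $\wg$-modules of finite length whose composition factors are modules $L(\Xi)$ of level $-\ell/2-h$ with $\overline\Xi\in X^+$. They form a category equivalent to $\sQ_\zeta$, with $V(\Xi)$ corresponding to $\Delta_\zeta(\overline\Xi)$ and $L(\Xi)$ to $L_\zeta(\overline\Xi)$.\footnote{The equivalence is constructed for one primitive $\ell$th root of unity. The others are obtained from it by automorphisms of $\mathbb C$, which do not affect our assertions.}

\item[(KT)] (\cite[Props.~3.6, 3.8]{KT2}.) Let $\Lambda',\Lambda$ be non-critical anti-dominant weights, with $\Lambda'$ regular and $\Lambda-\Lambda'$ dominant integral. There is an exact functor $\bT$ from the block of $\Lambda'$ in category $\mathcal O$ to that of $\Lambda$, with the following properties for $w$ in the common integral Weyl group. First, $\bT M(w\cdot\Lambda')\cong M(w\cdot\Lambda)$. Second, $\bT L(w\cdot\Lambda')\cong L(w\cdot\Lambda)$ if $w$ is shortest in $w\operatorname{Stab}(\Lambda)$, and $\bT L(w\cdot\Lambda')=0$ otherwise.
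\end{enumerate}

At a non-critical level, the degree derivation acts on a highest weight module through the Sugawara operator, up to constants \cite[\S12.8]{Kac}. So every $\wg$-submodule of $V(\Xi)$ is a $\hg$-submodule. Thus (KL) matches the filtrations of $V(\Xi)$ with those of $\Delta_\zeta(\overline\Xi)$, preserving semisimplicity and multiplicities of the sections.

To $\ell$ and $\lambda\in\overline{C^-}\cap X$ attach the weight $\Lambda=\lambda-(\ell/2+h)\chi$. Put $m=2e/\ell$, which is $1$ or $2$ according as $\ell$ is even or odd. For $\alpha\in\Phi$,
$$\langle\Lambda+\hrho,(\alpha+n\delta)^\vee\rangle=\langle\lambda+\rho,\alpha^\vee\rangle-ne/m.$$
So the integral real roots for $\Lambda$ are the $\alpha+nm\delta$, and the simple ones among them form $\Pi\cup\{m\delta-\theta\}$. This identifies the integral Weyl group with the Coxeter group $W$, in such a way that $\overline{w\cdot\Lambda}=w\cdot\lambda$. The weight $\Lambda$ is anti-dominant and has the same stabilizer as $\lambda$.

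One definition remains \cite{CPS93}. A positively graded quasi-hereditary algebra with length function $l$ has a \emph{graded Kazhdan--Lusztig theory} if the non-vanishing of either $\ext^n(\Delta(x),L(y)\langle j\rangle)$ or $\ext^n(L(y),\nabla(x)\langle j\rangle)$ implies $j=n\equiv l(x)-l(y)$. Here $\ext$ is computed in graded modules and $\langle j\rangle$ is the grading shift.

\begin{thm}\label{main}
Let $\Phi$ have type $A$ or $D$, with $e\geq3$ in type $D_{2n+1}$.

(a) For $\mu\in X^+$, there is a filtration $\Delta_\zeta(\mu)=F^0(\mu)\supseteq F^1(\mu)\supseteq\cdots$ with semisimple sections such that, for $\nu\in X^+\cap W\cdot\mu$, the multiplicity $[F^i(\mu)/F^{i+1}(\mu):L_\zeta(\nu)]$ is the coefficient of $t^{l(w_\mu)-l(w_\nu)-i}$ in $Q_{w_\nu,w_\mu}(t^2)$. If $\mu$ is regular, it is the radical filtration.

(b) Let $e\geq h$, and let $\Gamma$ be a finite ideal of regular dominant weights. Let $B_\Gamma$ be a finite dimensional algebra whose modules are the objects of $\sQ_\zeta$ with composition factors $L_\zeta(\nu)$, $\nu\in\Gamma$. Then $\gr B_\Gamma=\bigoplus_i\rad^iB_\Gamma/\rad^{i+1}B_\Gamma$ is Koszul and quasi-hereditary. It has a graded Kazhdan--Lusztig theory for the length function $\nu\mapsto l(w_\nu)$.
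\end{thm}

\begin{proof}
(a) The stated multiplicity is the coefficient of $t^i$ in $q_{w_\nu,w_\mu}$. If $\mu$ is regular, then $e\geq h$ and Theorem \ref{regular} applies.

In general, write $\mu=w\cdot\lambda$ with $w=w_\mu$, attach $\Lambda$ to $\ell$ and $\lambda$, and put
$$\Lambda'=\Lambda-\hrho.$$
This is the weight attached to $\ell'=\ell+2h$ and $\lambda'=\lambda-\rho$. The integer $m$ is unchanged, and $e'=e+mh>h$. For every positive root $\alpha$,
$$-e'<-e-(h-1)\leq\langle\lambda'+\rho,\alpha^\vee\rangle\leq-1.$$
So $\lambda'$ lies in the open alcove $C^-$ for $e'$, and $\Lambda'$ is regular and anti-dominant. By Theorem \ref{regular} and (KL), both applied for $\ell'$, the module $V(w\cdot\Lambda')$ has a semisimple series. The multiplicity of $L(y\cdot\Lambda')$ in its $i$th section is the coefficient of $t^i$ in $q_{y,w}$.

Now apply $\bT$. For $\alpha\in\Pi$, it takes the inclusion $M(s_\alpha w\cdot\Lambda')\subset M(w\cdot\Lambda')$ to an injection $M(s_\alpha w\cdot\Lambda)\to M(w\cdot\Lambda)$. Such an injection is unique up to a scalar, because the weight $s_\alpha w\cdot\Lambda$ has multiplicity one in $M(w\cdot\Lambda)$. By exactness, $\bT V(w\cdot\Lambda')\cong V(w\cdot\Lambda)$.

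By (KT), the image of our series is a semisimple series of $V(w\cdot\Lambda)$. Among the $L(y\cdot\Lambda')$, the only one sent to $L(w_\nu\cdot\Lambda)$ is $L(w_\nu\cdot\Lambda')$. So the multiplicities of $L(w_\nu\cdot\Lambda)$ in the sections are the coefficients of $q_{w_\nu,w}$. Finally, (KL) for $\ell$ carries this series to $\Delta_\zeta(\mu)$.

(b) By the linkage principle, we may assume that $\Gamma$ lies in a single $W$-orbit. The assertion is then a formal consequence of the parity statement in Theorem \ref{regular}; it is Proposition \ref{graded} in Appendix II.
\end{proof}

\section{Applications}

\subsection{$q$-Schur and Hecke algebras}
Let $q=\zeta^2$. Consider the complex $q$-Schur algebra $S_q(n,r)$ and the Hecke algebra $H_q(r)$ of the symmetric group. The former is a quotient of $U_\zeta$ in type $A_{n-1}$. For a partition $\mu$ of $r$ with at most $n$ parts, its modules $\Delta_q(\mu)$ and $L_q(\mu)$ are $\Delta_\zeta(\bar\mu)$ and $L_\zeta(\bar\mu)$, where $\bar\mu$ is the corresponding dominant weight. So Theorem \ref{main}(a) applies directly to $q$-Weyl modules.

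For $n=r$, tensor space is an injective $S_q(r,r)$-module. Taking homomorphisms into it gives an exact contravariant functor $(-)^\diamond$ to $H_q(r)$-modules, with $\Delta_q(\mu)^\diamond$ the $q$-Specht module $S^\mu$. The module $L_q(\nu)^\diamond$ is zero unless $\nu$ is $e$-restricted. The remaining $D_\nu:=L_q(\nu)^\diamond$ are the distinct irreducible $H_q(r)$-modules; see \cite{DPS}.

\begin{cor}
The module $S^\mu$ has a filtration $0=S_0\subseteq S_1\subseteq\cdots$ with semisimple sections. For $e$-restricted $\nu$, the multiplicity $[S_{i+1}/S_i:D_\nu]$ is the coefficient of $t^i$ in $q_{w_{\bar\nu},w_{\bar\mu}}$ if $\bar\nu\in W\cdot\bar\mu$, and is zero otherwise. Here $W$ has type $A_{r-1}$.
\end{cor}

\begin{proof}
Take $S_i=(\Delta_q(\mu)/F^i(\bar\mu))^\diamond$.
\end{proof}

This is the complex case of the application in \cite[\S8.1]{PS}. That application is stated there over any field containing $\mathbb Q(\zeta)$; we do not consider descent from $\mathbb C$.

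\subsection{An open question}
Parity vanishing in singular blocks is known \cite{Ko}, by way of the Koszul gradings of \cite{SVV}.

\begin{ques}
Can the method of \S4 be adapted to prove the singular analogue of Theorem \ref{regular} without those gradings?
\end{ques}

\section{Appendix I: Parity of irreducible modules}

We prove Proposition \ref{classical}, along the classical lines of \cite{V}, \cite{A1}, \cite{CPS93}. On the free $\mathbb Z[t,t^{-1}]$-module with basis $m_y$, $y\in W^+$, define an operator $b_s$ by
$$b_sm_y=\begin{cases}m_{ys}+t\,m_y,&ys>y,\\ m_{ys}+t^{-1}m_y,&ys<y,\ ys\in W^+,\\ (t+t^{-1})\,m_y,&ys\notin W^+.\end{cases}$$
Put $c_x=\sum_yp_{y,x}m_y$, so that $c_x\in m_x+\sum_{y<x}t\mathbb Z[t]m_y$. For $xs>x$, the Kazhdan--Lusztig recursion (\cite[\S2]{KL79}, \cite[\S3]{So}) reads
$$b_sc_x=\sum_zk_zc_z,\qquad k_z\in\mathbb Z,\quad k_{xs}=1.$$
Every $z\neq xs$ with $k_z\neq0$ satisfies $z<x$, $zs<z$ and $l(z)\equiv l(x)+1$.

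Write $L=L(x)$ and $U=U_s(x)$. Specialize $t$ to $-1$, and identify $m_y$ with $[\Delta(y)]$. Then $c_z$ becomes $[L(z)]$ by \eqref{LCF}, and $b_s+2$ becomes $\Theta$ by (T1) and (T2). Hence $[U]=\sum_zk_z[L(z)]$. This proves (b), and with (T3) it shows that $\Theta U=0$.

Part (a) is clear for $w_0$. Assume it for all elements of length at most $l(x)$; we prove it for $xs$. Let $R$ be the kernel of $\epsilon:\Theta L\to L$.

If $ys>y$, then \eqref{adj} lets us compare the long exact sequences obtained from $0\to R\to\Theta L\to L\to0$ and from \eqref{seqUp}. This gives $\pi_y(R)=\pi_{ys}(L)=p_{ys,x}$. If $ys\notin W^+$, then $\pi_y(\Theta L)=0$, so $\pi_y(R)=t^{-1}p_{y,x}$. In both cases, the exponents occurring in $\pi_y(R)$ and in $\pi_y(L)$ have opposite parities. So the sequence $0\to L\to R\to U\to0$ yields
$$\pi_y(U)=\pi_y(R)+t\,p_{y,x}.$$
For $ys>y$ we also have $\pi_{ys}(U)=t^{-1}\pi_y(U)$, by \eqref{seqUp} and $\Theta U=0$. Together, these formulas say that
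\begin{equation}\label{piU}
\sum_y\pi_y(U)\,m_y=b_sc_x=\sum_zk_zc_z.
\end{equation}

Taking constant terms gives $\dim\Hom(U,\nabla(z))=[U:L(z)]$ for all $z$. For any module $E$, left exactness gives $\dim\Hom(E,\nabla(z))\leq[E:L(z)]$. It then forces equality for every subquotient $E$ of $U$. Suppose that such an $E$ is a non-split extension with socle $L(z)$ and head $L(z')$. Then $z\neq z'$, so a nonzero map $E\to\nabla(z)$ is injective, and $z'<z$. Since $U$ is self-dual, the same argument applies to the dual of $E$ and gives $z<z'$, a contradiction. Thus $U\cong\bigoplus_zL(z)^{\oplus k_z}$. Subtracting the known terms $z<x$ from \eqref{piU} proves (a) for $xs$.

For (c), note that $L(x)$ has parity $l(x)$ by (a). If $x\not<y$, then $\Ext^1(L(x),L(y))$ embeds in $\Ext^1(L(x),\nabla(y))$, which vanishes when $l(x)\equiv l(y)$. The case $x<y$ follows by duality. So pure modules are semisimple, and (c) follows.\qed

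\section{Appendix II: Graded algebras}

Keep the setting of \S\S3--4. Let $\Gamma\subset W^+$ be a finite ideal for any order $\preceq$ making $\sC$ a highest weight category, such as the dominance, strong linkage or Bruhat order. Put $B=B_\Gamma$, $J=\rad B$ and $A=\gr B$. For a $B$-module $M$, put $\gr M=\bigoplus_iJ^iM/J^{i+1}M$.

The algebra $B$ is quasi-hereditary, and its Ext groups agree with those of $\sC$ \cite{CPS88}. Its right standard modules are the linear duals $\Delta^\circ(y)=\nabla(y)^*$. Because $\sC$ has a duality, everything proved for left $B$-modules also holds for right $B$-modules.

The results below are contained in \cite{CPS93} and \cite{CPS97}; compare also \cite{ADL}.

\begin{lem}\label{bound}
For finite dimensional modules $M,N$ over a complex quasi-hereditary algebra,
$$\dim\Ext^n(M,N)\leq\sum_y\sum_{i+j=n}\dim\Ext^i(M,\nabla(y))\cdot\dim\Ext^j(\Delta(y),N).$$
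If the algebra and the modules are graded, the inequality holds coefficientwise for graded dimensions.
\end{lem}

\begin{proof}
A heredity chain filters the algebra by ideals with sections the bimodules $\Delta(y)\otimes_{\mathbb C}\Delta^\circ(y)$. Tensoring with a projective resolution of $M$ gives a finite filtration of that resolution. Its sections are quasi-isomorphic to $\bigoplus_i\Delta(y)\otimes\Tor_i(\Delta^\circ(y),M)[i]$, and $\Tor_i(\Delta^\circ(y),M)$ is dual to $\Ext^i(M,\nabla(y))$. Now apply $\Ext^\bullet(-,N)$ to this filtration. In the graded case, all of this respects gradings.
\end{proof}

\begin{prop}\label{graded}
The algebra $A$ is quasi-hereditary with standard modules $\gr\Delta(x)$. It has a graded Kazhdan--Lusztig theory, and it is Koszul.
\end{prop}

\begin{proof}
\underline{Step 1: quasi-heredity.} By Theorem \ref{regular}, Lemma \ref{bound} and the dual of Proposition \ref{classical}(a),
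\begin{equation}\label{SKL}
\Ext^n(J^i\Delta(x),L(y))\neq0\implies n\equiv l(x)+l(y)+i.
\end{equation}
Let $P\to\Delta(x)$ be a projective cover over $B$, with kernel $N$, and put $N^i=N\cap J^{i+1}P$. By Proposition \ref{classical}(c) and induction on $i$, the layer $J^iP/J^{i+1}P$ is $(l(x)+i)$-pure. Apply Lemma \ref{kernel} with $n=0$ and $Y=L(y)$, where $l(y)\equiv l(x)+i$. By \eqref{SKL}, it shows that the head of $N^i$ is $(l(x)+i+1)$-pure. Hence $N^i=J^iN$ by Lemma \ref{recognize}.

It follows that the kernel $\bigoplus_iN^i/N^{i+1}$ of $\gr P\to\gr\Delta(x)$ is generated by $N/JN$. The latter involves only modules $L(y)$ with $y\succ x$.

List $\Gamma$ as $x_1,x_2,\dots$, with larger elements first. Choose corresponding primitive idempotents $f_k\in A_0$, and put $I_k=\sum_{j\leq k}Af_jA$. By the previous paragraph, $(A/I_{k-1})f_k\cong\gr\Delta(x_k)$, and likewise on the right. So multiplication gives surjections
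$$\gr\Delta(x_k)\otimes_{\mathbb C}\gr\Delta^\circ(x_k)\to I_k/I_{k-1}.$$
They are bijective, since $\dim A=\dim B=\sum_k\dim\Delta(x_k)\dim\Delta^\circ(x_k)$. Thus the $I_k$ form a heredity chain, and the standard modules are as stated.

\medskip\noindent
\underline{Step 2: linear resolutions.} Let $P_\bullet\to\Delta(x)$ be a minimal projective resolution over $B$. Its differential maps $P_n$ into $JP_{n-1}$. So it induces a complex $\gr P_\bullet$ of graded projective $A$-modules, in which we place the generators of $\gr P_n$ in degree $n$. By Step 1, $H_0(\gr P_\bullet)=\gr\Delta(x)$.

We claim that the higher homology vanishes. As a right module, $A$ is filtered by the $\gr R$ with $R=\Delta^\circ(y)$. So it suffices to prove the claim for $\gr R\otimes_A\gr P_\bullet$. Put $R^i=RJ^i$ and $T_n(-)=\Tor^B_n(-,\Delta(x))$. By minimality, the $n$th term of this complex is $\bigoplus_iT_n(R^i/R^{i+1})$. Its differential is given by the composites
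$$T_n(R^i/R^{i+1})\to T_{n-1}(R^{i+1})\to T_{n-1}(R^{i+1}/R^{i+2}).$$
By Theorem \ref{regular} for right modules, $T_n(R^i)=0$ unless $n\equiv l(x)+l(y)+i$. So the long exact sequences break into short ones,
$$0\to T_n(R^i)\to T_n(R^i/R^{i+1})\to T_{n-1}(R^{i+1})\to0.$$
Splicing them shows that the $n$th homology is $T_n(R)$. This is dual to $\Ext^n(\Delta(x),\nabla(y))$, which is zero for $n>0$. The claim follows.

Thus $\gr P_\bullet$ is a linear resolution of $\gr\Delta(x)$. By \eqref{SKL} with $i=0$, the module $L(y)$ occurs in the head of $P_n$ only if $n\equiv l(x)-l(y)$. This is the condition on standard modules in a graded Kazhdan--Lusztig theory. Its analogue for right modules is the condition on costandard modules.

\medskip\noindent
\underline{Step 3: Koszulity.} By Step 2 and the graded form of Lemma \ref{bound}, applied to $A$, we have $\ext^n_A(L(x),L(y)\langle j\rangle)=0$ unless $j=n$.
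\end{proof}

\end{document}
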